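\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ga}{\Gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\di}{\partial_{\infty}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\asdim}{\operatorname{asdim}}
\newcommand{\lasdim}{\operatorname{\ell-asdim}}
\newcommand{\ldim}{\operatorname{\ell-dim}}

\begin{document}

\title{Dimensions of products of hyperbolic spaces\\ via recoloring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Lebedeva's upper bound for the
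asymptotic dimension of a product of visual hyperbolic spaces, for any number
of factors and with linear control. The proof colors products of annuli from
the boundary, and then adds one color per factor by an explicit congruence
rule. We also give short proofs of her lower bound and of her formula for
products of hyperbolic groups.
\end{abstract}

\section{Introduction}

This note gives a short proof of the main theorem of Lebedeva's paper
\cite{Le}, which bounds the asymptotic dimension of a product of hyperbolic
spaces in terms of their boundaries.

The statement uses the following terms. Products carry the maximum metric, and
$bZ$ stands for the space $Z$ with its metric multiplied by $b$. A family of
metric spaces has $\ldim\le k$ \emph{uniformly} if, for some
$\theta\in(0,1)$ and all small enough $\tau>0$, each of its spaces has a
$(k+1)$-colored open covering of mesh at most $\tau$ and Lebesgue number at
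least $\theta\tau$. The other definitions are in sect.~\ref{sect:pre}.

\begin{thm}\label{thm:upper}
Let $X_1,\dots,X_n$ be visual Gromov hyperbolic spaces, with visual metrics on
their boundaries. If the spaces
$b_1\di X_1\times\dots\times b_n\di X_n$, $b_1,\dots,b_n\ge1$, have
$\ldim\le k$ uniformly, then
$$\asdim(X_1\times\dots\times X_n)\le\lasdim(X_1\times\dots\times X_n)\le k+n.$$
\end{thm}

For $n=2$ the bound on $\asdim$ is \cite[Theorem~1.1]{Le}, and the general
statement is \cite[Remark~1.2]{Le}. The bound on $\asdim$ for $n=1$ is due to
Buyalo \cite{Bu}. The spaces need not be geodesic or proper.

The proof has two steps. First we divide the product into cells according to
the distances $h_1,\dots,h_n$ from the base points of the factors, and pull
back to each cell a $(k+1)$-coloring of the product of the boundaries. Then we
recolor once for each $h_i$. If the scale is $r$ and the current coloring $c$
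has $m$ colors, a point $x$ receives a new color exactly when
$$\lfloor h_i(x)/r\rfloor\equiv 2c(x)\pmod{2m}.$$
The whole argument consists of the five elementary lemmas of
sects.~\ref{sect:pre} and~\ref{sect:aux}, together with
sect.~\ref{subsect:upper}.

\begin{rem}
The proof in \cite{Le} passes to hyperbolic cones, builds coverings of products
from nerves and barycentric triangulations, and merges them separately over
four regions. None of this is needed here, but we keep Lebedeva's idea of
choosing the scale on a cell by the parities of its indices.

Another route goes through the asymptotic Hurewicz theorem of Bell and
Dranishnikov \cite{BD1}. Metaftsis and Tselekidis \cite{MT} follow it for one
proper geodesic factor, after transferring coverings from the boundary to
spheres; our Lemma~\ref{lem:annulus} is a transfer of the same kind. The
shortest proofs of the Hurewicz theorem known to us are that of Brodskiy,
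Dydak, Levin and Mitra \cite{BDLM} and its streamlined version for real
functions by J{\o}rgensen and Lang \cite{JL} (see also \cite{PS}). Both first
thicken the coverings until each point has several colors, and then use
Kolmogorov's counting argument.

We assume no Hurewicz theorem, and we avoid both of those steps. They are
replaced by the rule above (Lemma~\ref{lem:cut}), under which each point has
exactly one color throughout. Removing each color along its own set of levels
is a known device, used in \cite{JL} and in clustered graph coloring
\cite{DEMWW}. The simplification comes from observing that all the removed
points can share one new color, and that this operation can be repeated with no
change of scale. Lemma~\ref{lem:glue} is the usual finite union argument, see
\cite[Section~3]{BDLM}.
\end{rem}

The other results in the introduction of \cite{Le} also have short proofs in
this language. Theorem~\ref{thm:upper} does not depend on them.

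\begin{thm}\label{thm:lower}
For geodesic Gromov hyperbolic spaces $X_1,\dots,X_n$,
$$\ldim(\di X_1\times\dots\times\di X_n\times[0,1]^n)
  \le\asdim(X_1\times\dots\times X_n).$$
\end{thm}

\begin{cor}\label{cor:groups}
If $\Ga$ is the product of infinite hyperbolic groups $\Ga_1,\dots,\Ga_n$, then
$$\asdim\Ga=\lasdim\Ga=\dim(\di\Ga_1\times\dots\times\di\Ga_n)+n.$$
\end{cor}

For $n=1$ this goes back to Buyalo and Lebedeva \cite{BL}.

\begin{thm}\label{thm:one}
Every visual Gromov hyperbolic space $X$ satisfies
$\lasdim X\le\ldim(\di X\times[0,1])$. If $X$ is also geodesic, both numbers
equal $\asdim X$.
\end{thm}

\section{Preliminaries}\label{sect:pre}

\subsection{Coverings and colorings}

Let $Y$ be a metric space, with distance $|yy'|$. A covering $\mathcal U$ is
\emph{$m$-colored} if it splits into $m$ families of pairwise disjoint sets.
Its \emph{mesh} is $\sup_{U\in\mathcal U}\diam U$, and its \emph{Lebesgue
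number} is $\inf_{y}\sup_{U\in\mathcal U}\dist(y,Y\setminus U)$.

An \emph{$r$-chain} is a finite sequence of points in which consecutive terms
are at distance at most $r$. An \emph{$m$-coloring} is any map
$Y\to\{0,\dots,m-1\}$. We call it an \emph{$(r,M,m)$-coloring} if all
monochromatic $r$-chains have diameter at most $M$.

\begin{lem}\label{lem:dict}
An $m$-colored open covering of mesh $\le M$ and Lebesgue number $>r$ yields an
$(r,M,m)$-coloring. An $(r,M,m)$-coloring yields an $m$-colored open covering
of mesh $\le M+r$ and Lebesgue number $\ge r/2$.
\end{lem}

\begin{proof}
Given the covering, assign to each point a member containing the closed
$r$-ball around it, and give the point the color of that member. Two points of
one color at distance $\le r$ are assigned the same member, so a monochromatic
$r$-chain lies in one member. Given the coloring, call two points equivalent if
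a monochromatic $r$-chain joins them, and take the open $r/2$-neighborhoods of
the equivalence classes.
\end{proof}

\subsection{Hyperbolic spaces}

We follow \cite{BS}. Fix a base point $o\in X$, call $|x|=|ox|$ the
\emph{height} of $x$, and put $(x|y)=\frac12(|x|+|y|-|xy|)$. If $X$ is
hyperbolic, this product extends to $X\cup\di X$, and for some $\de\ge0$ it
satisfies there the \emph{$\de$-inequality}
$$(u|w)\ge\min\{(u|v),(v|w)\}-\de.$$
A metric $d$ on $\di X$ is \emph{visual} if, for some $a>1$, the function
$$\rho(\xi,\eta)=-\log_a d(\xi,\eta)$$
equals $(\xi|\eta)$ up to a bounded additive error. We call $\xi\in\di X$ a
\emph{$D$-direction} of $x\in X$ if $(x|\xi)\ge|x|-D$. The space $X$ is
\emph{visual} if, for some $D\ge0$, every point has a $D$-direction. Neither
notion of visuality depends on the base point.

\begin{lem}\label{lem:gromov}
For each $D\ge0$ there is $E\ge0$ such that, whenever $\xi$ and $\eta$ are
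$D$-directions of $x$ and $y$,
$$\bigl|(x|y)-\min\{|x|,|y|,\rho(\xi,\eta)\}\bigr|\le E.$$
\end{lem}

\begin{proof}
Note that $(x|y)\le\min\{|x|,|y|\}$. The $\de$-inequality, used twice along
$x,\xi,\eta,y$ and twice along $\xi,x,y,\eta$, gives
$$(x|y)\ge\min\{|x|,|y|,(\xi|\eta)\}-D-2\de,\qquad
  (\xi|\eta)\ge(x|y)-D-2\de.$$
This proves the claim with $(\xi|\eta)$ in place of $\rho(\xi,\eta)$, and these
two differ by a bounded amount.
\end{proof}

\subsection{Dimensions}

By Lemma~\ref{lem:dict}, the definitions by colored coverings take the
following form.
\begin{itemize}
\item $\ldim Y\le k$ if, for some $B$, there is an $(r,Br,k+1)$-coloring of $Y$
for all small $r>0$.
\item $\lasdim Y\le k$ if the same holds for all large $r$.
\item $\asdim Y\le k$ if for every $r$ there is an $(r,M,k+1)$-coloring of $Y$
with $M<\infty$.
\end{itemize}
Defining $\asdim$ by multiplicity instead of colors gives the same number
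\cite{BD2}. Clearly $\asdim Y\le\lasdim Y$.

For $Z=Z_1\times\dots\times Z_n$ and $\ep=(\ep_1,\dots,\ep_n)$ with $\ep_i>0$,
put $Z_\ep=\ep_1^{-1}Z_1\times\dots\times\ep_n^{-1}Z_n$. Lemma~\ref{lem:dict}
and the substitution $b_i=\tau/\ep_i$ show that the spaces
$b_1Z_1\times\dots\times b_nZ_n$, $b_i\ge1$, have $\ldim\le k$ uniformly if and
only if the following holds.
\begin{itemize}
\item[($*$)] There are $B\ge1$ and $\ep_0>0$ such that $Z_\ep$ has a
$(1,B,k+1)$-coloring whenever $\ep_1,\dots,\ep_n\le\ep_0$.
\end{itemize}

\section{Auxiliary facts}\label{sect:aux}

\subsection{Adding one color}

\begin{lem}\label{lem:cut}
Let $c$ be an $m$-coloring of a metric space $Y$, let $f\colon Y\to\R$ be
$1$-Lipschitz, and let $r>0$. There is an $(m+1)$-coloring $c'$ of $Y$ such
that every $c'$-monochromatic $r$-chain is $c$-monochromatic, and $f$ varies on
it by less than $2mr$.
\end{lem}

\begin{proof}
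Put $u(y)=\lfloor f(y)/r\rfloor$ and
$$c'(y)=\begin{cases} m&\text{if } u(y)\equiv2c(y)\pmod{2m},\\
c(y)&\text{otherwise.}\end{cases}$$
Each step of an $r$-chain changes $u$ by at most $1$. On an $r$-chain of color
$m$, the function $u$ is even, hence constant, and it determines $c$. On an
$r$-chain of color $i<m$, we have $c=i$, and $u$ avoids the residue $2i$
modulo $2m$. So $u$ stays among $2m-1$ consecutive integers.
\end{proof}

\subsection{Unions of cells}

\begin{lem}\label{lem:glue}
Let $r_0,\dots,r_p>0$ satisfy $r_{j+1}\ge2r_j$. Let a metric space be
partitioned into cells, each with a type in $\{0,\dots,p-1\}$, and let every
cell of type $j$ carry an $(r_j,r_{j+1}-2r_j,m)$-coloring. Then a monochromatic
$r_0$-chain that meets at most one cell of each type has diameter at
most~$r_p$.
\end{lem}

\begin{proof}
Fix such a chain, and give each term the type of its cell. We show by induction
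on $j$ that two terms $y,y'$ satisfy $|yy'|\le r_j$ if all terms strictly
between them have type $<j$. For $j=0$ they are consecutive, and the case $j=p$
is the lemma.

Suppose that the terms between $y$ and $y'$ have type $\le j$. If none has type
$j$, then $|yy'|\le r_j\le r_{j+1}$. Otherwise, by the inductive hypothesis,
those of type $j$ form a monochromatic $r_j$-chain whose ends are within $r_j$
of $y$ and $y'$. This chain lies in one cell, so
$|yy'|\le r_j+(r_{j+1}-2r_j)+r_j=r_{j+1}$.
\end{proof}

\subsection{Projecting annuli to the boundary}

\begin{lem}\label{lem:annulus}
Let $X$ be a visual hyperbolic space, $B\ge1$ and $\ep_0>0$. For all large $s$
the following holds. For every annulus $A=\{x\in X: q\le|x|\le q+s\}$, $q\ge0$,
there are $\ep\in(0,\ep_0]$ and a map $\pi\colon A\to\di X$ such that
$$|xy|\le s\ \Rightarrow\ d(\pi x,\pi y)\le\ep,\qquad
  d(\pi x,\pi y)\le B\ep\ \Rightarrow\ |xy|\le6s.$$
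\end{lem}

\begin{proof}
Take $D$ such that all points have $D$-directions, and $E$ from
Lemma~\ref{lem:gromov}. Let $s\ge2E+\log_aB$ and $a^{-s}\le\ep_0$. If $q\le2s$,
then $\diam A\le6s$, and a constant map with $\ep=\ep_0$ will do.

If $q>2s$, put $\ep=a^{s-q}\le\ep_0$ and let $\pi x$ be a $D$-direction of $x$.
If $|xy|\le s$, then $(x|y)\ge q-s/2$, so
$\rho(\pi x,\pi y)\ge q-s/2-E\ge q-s$, as required. If
$d(\pi x,\pi y)\le B\ep$, then $(x|y)\ge q-s-\log_aB-E\ge q-2s$, so
$|xy|\le2(q+s)-2(q-2s)=6s$.
\end{proof}

\section{Proofs}

In sects.~\ref{subsect:upper} and~\ref{subsect:lower}, we write
$X=X_1\times\dots\times X_n$ and $Z=\di X_1\times\dots\times\di X_n$. The
functions $h_i(x)=|x_i|$ are $1$-Lipschitz on $X$.

\subsection{Proof of Theorem~\ref{thm:upper}}\label{subsect:upper}

Take $B$ and $\ep_0$ from ($*$). Let $r$ be so large that
Lemma~\ref{lem:annulus} applies to every factor for all $s\ge r$. Put
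$$H=2(k+n)r,\qquad p=2^n,\qquad r_j=8^jH\quad(0\le j\le p).$$
Partition $X$ into the cells
$$A_l=\{x\in X: l_iH\le h_i(x)<(l_i+1)H\text{ for all }i\},
  \qquad l\in\Z_{\ge0}^n.$$
Number the elements of $(\Z/2\Z)^n$ from $0$ to $p-1$, and let the type of
$A_l$ be the number of $l\bmod 2$. If two different cells have the same type,
their indices differ by at least $2$ in some coordinate. Hence a set on which
every $h_i$ varies by at most $H$ meets at most one cell of each type.

\smallskip\noindent\emph{Step 1: coloring the cells.}
Let $A_l$ have type $j$. Lemma~\ref{lem:annulus}, applied to each $X_i$ with
$q=l_iH$ and $s=r_j$, gives numbers $\ep_i\le\ep_0$ and a product map
$\pi\colon A_l\to Z_\ep$. This map sends $r_j$-chains to $1$-chains, and points
whose images are within $B$ of each other are within $6r_j$ of each other. So
the $(1,B,k+1)$-coloring of $Z_\ep$ pulls back to an
$(r_j,6r_j,k+1)$-coloring of $A_l$, where $6r_j=r_{j+1}-2r_j$. Together these
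colorings form a $(k+1)$-coloring $c_0$ of $X$.

\smallskip\noindent\emph{Step 2: adding $n$ colors.}
For $i=1,\dots,n$, obtain $c_i$ from $c_{i-1}$ by Lemma~\ref{lem:cut} with
$f=h_i$ and $m=k+i$. A $c_n$-monochromatic $r$-chain is monochromatic for every
$c_i$, so each $h_i$ varies on it by less than $2(k+i)r\le H$. It is therefore
a $c_0$-monochromatic $r_0$-chain meeting at most one cell of each type. By
Lemma~\ref{lem:glue}, its diameter is at most $r_p$.

\smallskip
Thus $c_n$ is an $(r,Cr,k+n+1)$-coloring of $X$ with $C=2(k+n)8^{2^n}$. Since
$C$ does not depend on $r$, we get $\lasdim X\le k+n$.\qed

\subsection{Proof of Theorem~\ref{thm:lower}}\label{subsect:lower}

We may assume that $Z$ is nonempty and $N=\asdim X$ is finite. Given
$\xi\in\di X_i$ and $t\ge0$, choose $y\in X_i$ with $|y|\ge t$ and
$(y|\xi)\ge t$, and let $\xi[t]$ be the point of height $t$ on a geodesic from
$o$ to $y$. Since $(\xi[t]\,|\,y)=t$, the point $\xi$ is a $\de$-direction of
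$\xi[t]$. Let $E$ be a constant from Lemma~\ref{lem:gromov} for $D=\de$, common
to all factors, and let $a_i$ be the parameter of the visual metric on
$\di X_i$.

Fix a $(1+2E,M,N+1)$-coloring of $X$. Put $L=M+2$, and let
$w(t)=\dist(t,2L\Z)$ be the zigzag function with values in $[0,L]$. For $\ep>0$
so small that all $T_i=-\log_{a_i}\ep-L$ are nonnegative, define
$$F\colon Z\times[0,1]^n\to X,\qquad
  F(\xi,u)_i=\xi_i\bigl[T_i+w(u_i/\ep)\bigr].$$
Let $(\xi,u)$ and $(\eta,v)$ be within $\ep$ of each other. In the $i$th
factor, the heights of their images differ by at most $1$ and do not exceed
$T_i+L\le\rho(\xi_i,\eta_i)$. By Lemma~\ref{lem:gromov}, the images are within
$1+2E$ of each other.

Pull the coloring back by $F$, and consider a monochromatic $\ep$-chain. Its
image has diameter at most $M$. For any two of its terms $(\xi,u)$ and
$(\eta,v)$, Lemma~\ref{lem:gromov} gives
$\rho(\xi_i,\eta_i)\ge T_i-M/2-E$, that is,
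$$d(\xi_i,\eta_i)\le a_i^{L+M/2+E}\,\ep.$$
Also $w(u_i/\ep)$ varies by at most $M$ along the chain. If $u_i/\ep$ varied by
$2L$ or more, then, moving in steps of size at most $1$, it would come within
$1/2$ of both a zero and a maximum point of $w$. Then $w(u_i/\ep)$ would vary
by at least $L-1>M$. So $u_i$ varies by less than $2L\ep$. The diameter of the
chain is thus at most a fixed multiple of $\ep$, and
$\ldim(Z\times[0,1]^n)\le N$.\qed

\subsection{Proof of Corollary~\ref{cor:groups}}

A metric space $Y$ is \emph{locally self-similar} if there is $\la\ge1$ such
that, for all small $\ep>0$, each subset of $\ep^{-1}Y$ of diameter at most $1$
has a $\la$-bilipschitz embedding into $Y$. The next statement is proved in
\cite{Le}, and we use the same idea, which comes from \cite{BL}.

\begin{pro}\label{pro:ssim}
If $Z=Z_1\times\dots\times Z_n$ is a product of compact, locally self-similar
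spaces and $k=\dim Z<\infty$, then {\rm($*$)} holds.
\end{pro}

\begin{proof}
There is $\la$ such that, when all $\ep_i$ are small, each subset of $Z_\ep$ of
diameter at most $1$ has a $\la$-bilipschitz embedding into $Z$. Let $p$ be the
largest size of a $1/(8\la)$-separated subset of $Z$. Choose a maximal
$1/8$-separated set of centers in $Z_\ep$, and form cells by assigning each
point to a center within $1/8$ of it. A closed ball of radius $1/2$ contains at
most $p$ centers. So we can assign $p$ types greedily in such a way that
centers within $1/2$ of each other have different types. A set of diameter at
most $1/4$ then meets at most one cell of each type.

Being compact and $k$-dimensional, $Z$ has finite $(k+1)$-colored open
coverings of arbitrarily small mesh \cite{Os}, and these have positive Lebesgue
numbers. Starting from $r_p=1/8$, we can therefore choose in turn
$r_{p-1},\dots,r_0>0$, independent of $\ep$, such that $r_j\le r_{j+1}/3$ and
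$Z$ has a $(\la r_j,\,r_{j+1}/(3\la),\,k+1)$-coloring. This pulls back to an
$(r_j,r_{j+1}/3,k+1)$-coloring of each cell of type $j$.

By Lemma~\ref{lem:glue}, a monochromatic $r_0$-chain of diameter at most $1/4$
has diameter at most $1/8$. As $r_0\le1/8$, induction on the number of terms
shows that all monochromatic $r_0$-chains have diameter at most $1/8$. Hence
$Z_{r_0\ep}$ has a $(1,1/(8r_0),k+1)$-coloring.
\end{proof}

The Cayley graph of an infinite hyperbolic group is visual and geodesic, and
its boundary is nonempty, compact and locally self-similar
\cite[Section~6]{BL}. A nonempty compact metric space $Y$ satisfies
$\dim(Y\times[0,1])=\dim Y+1$ \cite{Hu}, and evidently $\dim Y\le\ldim Y$. For
$Z=\di\Ga_1\times\dots\times\di\Ga_n$, Theorem~\ref{thm:lower},
Proposition~\ref{pro:ssim} and Theorem~\ref{thm:upper} now give
$$\dim Z+n\le\ldim(Z\times[0,1]^n)\le\asdim\Ga\le\lasdim\Ga\le\dim Z+n,$$
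which proves the corollary.\qed

\subsection{Proof of Theorem~\ref{thm:one}}

The second assertion follows from the first and Theorem~\ref{thm:lower}. For
the first, suppose that $\di X\times[0,1]$ has an $(\ep,B\ep,N+1)$-coloring for
every $\ep\le\ep_0$. Put $\la=2(B+2)^2$; we may assume that $B\ge6$ and
$\la\ep_0\le1$. Write $h(x)=|x|$, and let $X'$ be the set $X$ with the metric
$\max\{|xy|,\la|h(x)-h(y)|\}$, which lies between $|xy|$ and $\la|xy|$.

For large $H$, put $r_j=(B+2)^jH$, $j=0,1,2$. Use the cells
$A_l=\{lH\le h<(l+1)H\}$, of type $j=l\bmod2$. Take $\ep$ and $\pi$ from
Lemma~\ref{lem:annulus} with $q=lH$ and $s=r_j$. Pulling back by the map
$$A_l\to\di X\times[0,1],\qquad
  x\mapsto\bigl(\pi x,\ \la\ep\,(h(x)-lH)/r_j\bigr),$$
we get an $(r_j,Br_j,N+1)$-coloring of $A_l\subset X'$.

By Lemma~\ref{lem:glue}, a monochromatic $H$-chain in $X'$ on which $h$ varies
by at most $H$ has diameter at most $r_2=\la H/2$. So $h$ in fact varies on it
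by at most $H/2$. One step changes $h$ by at most $H/\la\le H/2$. By induction
on the number of terms, both bounds therefore hold for all monochromatic
$H$-chains in $X'$. Thus $X$ has an $(H/\la,\la H/2,N+1)$-coloring for all
large $H$.\qed

\section{Applications}

1) Lebedeva's applications of the product formula follow from
Corollary~\ref{cor:groups} as in \cite[Section~5]{Le}. For instance, taking
$\Z$ as a factor gives $\asdim(\Ga\times\R)=\asdim\Ga+1$ for an infinite
hyperbolic group $\Ga$. Two hyperbolic groups whose boundaries are Pontryagin
surfaces for different primes each have asymptotic dimension $3$, while their
product has asymptotic dimension $5$.

2) In sect.~\ref{subsect:upper}, hyperbolicity is used only to color the cells.
Let $h\colon Y\to\R^n$ be any $1$-Lipschitz map, and suppose that for some $B$
and all large $s$ the preimage of every cube of side $s$ has an
$(s,Bs,k+1)$-coloring. The same two steps, with $l\in\Z^n$ and
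$r_j=(B+2)^jH$, show that $\lasdim Y\le k+n$. This reproves the linearly
controlled Hurewicz theorem of \cite{BDLM,JL} for Euclidean targets from
Lemmas~\ref{lem:cut} and~\ref{lem:glue} alone.

\end{document}
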